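\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\centerline{\Large\bf THE EXTREMAL FUNCTION FOR TRIANGLE-FREE}
\smallskip
\centerline{\Large\bf LINKLESSLY EMBEDDABLE GRAPHS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $G$ be a triangle-free linklessly embeddable graph on $V$ vertices. We show:
\begin{enumerate}
\item If $V\ge5$ and $G$ is not $K_{3,V-3}$, then $|E(G)|\le 3V-10$. This proves a conjecture of McCarty and Thomas, previously known for bipartite graphs and for apex graphs.
\item If $V\ge6$ and $G$ is not bipartite, then $|E(G)|\le 3V-11$, and this is sharp for every $V$.
\end{enumerate}
\end{abstract}

\section{Introduction}

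Graphs are finite and have no loops or parallel edges, and embeddings are piecewise linear. An embedding of a graph in 3-space is \emph{linkless} if no two disjoint cycles form a non-trivial link. The \emph{Petersen family} is a set of seven graphs that includes $K_6$, $K_{1,3,3}$ and $K_{4,4}^-$, the graph $K_{4,4}$ with one edge deleted. The following is due to Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs}.

\begin{theorem}\label{thm:cgs}
Every embedding of a member of the Petersen family in 3-space has two disjoint cycles with odd linking number. For $K_6$, the sum of the linking numbers of the ten pairs of disjoint triangles is odd.
\end{theorem}

Robertson, Seymour and Thomas~\cite{RST} proved that the linklessly embeddable graphs are exactly those with no minor in the Petersen family. By a theorem of Mader~\cite{Mad} on $K_6$-minors, such a graph on $V\ge5$ vertices has at most $4V-10$ edges. When triangles are forbidden, the case $p=6$ of the next theorem, of Thomas and Yoo~\cite{TY}, lowers this to $4V-16$ for $V\ge7$.

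\begin{theorem}\label{thm:kp}
Let $2\le p\le9$ and $V\ge2p-5$. Every triangle-free graph with $V$ vertices and more than $(p-2)V-(p-2)^2$ edges has a $K_p$-minor.
\end{theorem}

\noindent
For bipartite graphs McCarty and Thomas~\cite{MT} found the exact answer.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite and linklessly embeddable, has $V\ge5$ vertices, and is not $K_{3,V-3}$, then $|E(G)|\le3V-10$.
\end{theorem}

\noindent
They also posed the following two conjectures.

\begin{conj}\label{conj:free}
Theorem~\ref{thm:bip} remains true with ``triangle-free'' in place of ``bipartite''.
\end{conj}

\begin{conj}\label{conj:count}
If $G$ is linklessly embeddable and has $V\ge7$ vertices and $t$ triangles, then $|E(G)|\le3V-9+t/3$.
\end{conj}

A graph is \emph{apex} if deleting some vertex makes it planar. Apex graphs are linklessly embeddable, and Thomas and Yoo~\cite{TY} settled this case.

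\begin{theorem}\label{thm:apex}
Conjectures~\ref{conj:free} and~\ref{conj:count} hold for apex graphs.
\end{theorem}

\noindent
Pavelescu~\cite{Pav} later gave a shorter proof of the apex case of Conjecture~\ref{conj:count}.

\subsection{Our results}

We remove the apex hypothesis from the triangle-free part of Theorem~\ref{thm:apex}, and so prove Conjecture~\ref{conj:free}.

\begin{theorem}\label{thm:main}
If $G$ is triangle-free and linklessly embeddable, has $V\ge5$ vertices, and is not $K_{3,V-3}$, then $|E(G)|\le3V-10$.
\end{theorem}

\noindent
The induction runs on a stronger statement, which also shows that the extremal graphs on six or more vertices are all bipartite.

\begin{theorem}\label{thm:nonbip}
If $G$ is triangle-free, linklessly embeddable and not bipartite, and has $V\ge6$ vertices, then $|E(G)|\le3V-11$.
\end{theorem}

\noindent
Equality holds for the apex graph obtained from $K_{3,V-4}$ by subdividing one edge. The 5-cycle shows that $V\ge6$ is needed. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:bip} and~\ref{thm:nonbip}, since the 5-cycle has $3\cdot5-10$ edges and is the only non-bipartite triangle-free graph on five vertices. We do not settle Conjecture~\ref{conj:count}, nor do we extend the range of $p$ in Theorem~\ref{thm:kp}.

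Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:nonbip}. Besides Theorem~\ref{thm:bip}, it takes several ideas from~\cite{MT}: contracting a path through a vertex of small degree, contracting one side of a separation, and looking for two disjoint connected sets that both attach to all neighbours of a vertex of degree four. In the bipartite case the first reduction yields many common neighbours. Here it yields only paths of length at most three, which may overlap, and we control them with linking numbers.

\section{Proof of Theorem~\ref{thm:nonbip}}\label{sec:proof}

We often identify paths and components with their vertex sets. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$; we say that $S$ is \emph{adjacent} to these vertices. We call $S$ \emph{connected} if $G[S]$ is, and write $\alpha(S)$ for the independence number of $G[S]$. A component is \emph{trivial} if it has one vertex.

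We begin with two consequences of Theorem~\ref{thm:cgs}. The first is its familiar extension to almost embeddings (for this notion see, for instance,~\cite{KS}).

\begin{lemma}\label{lem:almost}
Let $T$ and $D$ be disjoint vertex sets in a graph $G$, with $D$ connected and $T\subseteq N(D)$. Let $K$ be a copy of $K_5$ or $K_{3,3}$ with vertex set $T$. Suppose that each edge $ij$ of $K$ is assigned a path of $G$ from $i$ to $j$ with no interior vertex in $T\cup D$, and that disjoint edges receive disjoint paths. Then $G$ is not linklessly embeddable.
\end{lemma}

\begin{proof}
Suppose otherwise. Contract $D$ to a vertex and embed the result linklessly. The given paths and the edges at the new vertex define a map of $K_6$ or $K_{1,3,3}$ into 3-space under which disjoint cycles have disjoint images. Each image is, modulo 2, a sum of cycles contained in it, so the images of disjoint cycles have even linking number. A small perturbation turns the map into an embedding with the same linking numbers, contrary to Theorem~\ref{thm:cgs}.
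\end{proof}

Let $R=\{1,2,3,4\}$ be a set of four neighbours of a vertex $v$ of $G$. An \emph{$ij$-route} is a path of $G-v$ from $i\in R$ to $j\in R$ with no other vertex in $R$; we identify it with its interior. A \emph{linkage} consists of an $ij$-route and a disjoint $kl$-route, where $\{i,j,k,l\}=R$. A \emph{move} replaces one route of a linkage by another with the same ends, keeping the two routes disjoint. Linkages are \emph{equivalent} if they are related by a sequence of moves. A \emph{full set} is a connected set in $G-v-R$ adjacent to every vertex of $R$.

\begin{lemma}\label{lem:link}
Let $G$ be linklessly embeddable and let $X_1,X_2$ be disjoint full sets. Then, after renumbering $R$, there are $12$-routes $P^s\subseteq X_s$ and $34$-routes $Q^s\subseteq X_s$ for $s=1,2$ such that $\{P^1,Q^2\}$ and $\{P^2,Q^1\}$ are not equivalent.
\end{lemma}

\begin{proof}
Delete the edges at $v$ other than $v1,\dots,v4$, and embed $G$ linklessly. Thicken these four edges to a ball $B$ that meets $G-v$ only in the four points of $R$, which lie on its boundary. Join each pair $i,j\in R$ by an arc $e_{ij}$ through the interior of $B$, so that the six arcs form an embedded $K_4$. For a linkage with $ij$-route $P$ and $kl$-route $Q$, let $\lambda(P,Q)$ be the linking number modulo 2 of the cycles obtained by closing $P$ with $e_{ij}$ and $Q$ with $e_{kl}$.

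Suppose a move replaces $P$ by $P'$. The sum of $P$ and $P'$ modulo 2 is a sum of cycles $C$ of $G-v$ disjoint from $Q\cup\{k,l\}$. The arc $e_{kl}$ is homotopic to the path $kvl$ in the complement of $C$, and $C$ does not link the cycle formed by $Q$ and $kvl$. Hence $\lambda(P,Q)=\lambda(P',Q)$, so equivalent linkages have the same value of $\lambda$.

For $s=1,2$ choose a spanning tree of $G[X_s]$ and one edge from $X_s$ to each vertex of $R$. These determine an $ij$-route $P^s_{ij}$ for each pair. Contract each tree to a point $x_s$, join $x_1$ to $x_2$ by an arc outside $B$, and apply Theorem~\ref{thm:cgs} to the resulting $K_6$. A triangle on $j,k,l\in R$ is contractible within the union of $\{j,k,l\}$ and the interior of $B$, so it does not link the complementary triangle. The other six pairs of triangles give $\sum\lambda(P^1_{ij},P^2_{kl})=1$. Thus for one of the three partitions of $R$ into pairs, the two corresponding terms differ.
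\end{proof}

\subsection{Reductions}

For a graph $H$ put $\sigma(H)=3|V(H)|-9-|E(H)|$. Let $G$ be a counterexample to Theorem~\ref{thm:nonbip} with $|V(G)|+|E(G)|$ minimum, let $V=|V(G)|$, and write $\sigma(S)$ for $\sigma(G[S])$. Thus $\sigma(G)\le1$. By minimality and Theorem~\ref{thm:bip}, every triangle-free proper minor $H$ of $G$ on at least six vertices satisfies
\begin{equation}\label{eq:ind}
\sigma(H)\ge\begin{cases}
2&\text{if $H$ is not bipartite,}\\
1&\text{if $H$ is bipartite and not of the form $K_{3,t}$,}\\
0&\text{in all cases.}
\end{cases}
\end{equation}

\begin{claim}\label{cl:basic}
We have $\sigma(G)=1$, and $G$ has minimum degree four or five. Moreover, every 2-colouring of $V(G)$ has at least three monochromatic edges, and if there are exactly three, then no two of them are disjoint.
\end{claim}

\begin{proof}
A shortest odd cycle is induced and has length $\ell\ge5$, and every other vertex has at most two neighbours on it. By Mantel's theorem $|E(G)|\le\ell+2(V-\ell)+\lfloor(V-\ell)^2/4\rfloor$. This is at most $3V-11$ for $V=6,7,8$, so $V\ge9$.

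Let $F\ne\emptyset$ be the set of monochromatic edges of a 2-colouring. Contracting one edge of $F$ and deleting the others gives a bipartite graph $H$ with $\sigma(H)=\sigma(G)-3+|F|$. Hence $|F|\ge2$ by~\eqref{eq:ind}. If some vertex $v$ had degree at most three, then $\sigma(G-v)\le1$, so $G-v$ would be bipartite and some colouring would have $|F|\le1$. Thus all degrees are at least four. If $|F|=2$, then $H$ is $K_{3,V-4}$ by~\eqref{eq:ind}, and so has at least five vertices of degree three. But only the contracted vertex and the ends of the deleted edge can have degree less than four in $H$. So $|F|\ge3$.

Suppose that $|F|=3$ and two edges of $F$ are disjoint. Contract these two and delete the third. At most one pair of parallel edges arises, so we obtain a bipartite graph with $\sigma\le\sigma(G)-6+4<0$, contrary to~\eqref{eq:ind}.

Finally, $G-e$ is not bipartite for any edge $e$, so $\sigma(G)+1\ge2$. Thus $|E(G)|=3V-10$, and some vertex has degree at most five.
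\end{proof}

Given a vertex $v$ and distinct $i,j\in N(v)$, an \emph{$ij$-handle} is the interior of a path of length two or three from $i$ to $j$ in $G-v$. Each vertex of such a handle is adjacent to $i$ or $j$, and therefore lies outside the independent set $N(v)$. When $v$ is fixed, a ``common neighbour'' of $i$ and $j$ always means one other than $v$.

\begin{claim}\label{cl:handles}
Let $v$ have degree $d\le5$ and let $i\in N(v)$.
\begin{itemize}
\item[\rm(a)] At most $d-4$ other vertices of $N(v)$ have no common neighbour with $i$.
\item[\rm(b)] For every other $j\in N(v)$ there are $7-d$ pairwise disjoint $ij$-handles.
\end{itemize}
\end{claim}

\begin{proof}
If (a) fails, delete $v$ and join $i$ to $d-3$ vertices of $N(v)$ with which it has no common neighbour. This gives a triangle-free minor with $\sigma=1$, which is bipartite by~\eqref{eq:ind}. So $G-v$ is bipartite, and $G$ has a 2-colouring with at most two monochromatic edges, contrary to Claim~\ref{cl:basic}.

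For (b), let $i,j$ have $c$ common neighbours, and let $\nu$ be the maximum size of a matching between $N(i)\setminus N(j)$ and $N(j)\setminus N(i)$. There are $c+\nu$ disjoint handles, so suppose that $c+\nu\le6-d$. Then $\nu\le1$, using (a) when $d=4$. Delete $v$ and identify $i$ with $j$. If $\nu=1$, a single vertex meets all edges between the two sets above; delete the edge from it to the new vertex. We obtain a triangle-free minor with $\sigma=1-6+d+c+\nu\le1$, which is bipartite by~\eqref{eq:ind}. Hence $G-v$ has a 2-colouring with at most one monochromatic edge, and any such edge has exactly one end in $N(v)$. Colour $v$ so that at most two edges at $v$ are monochromatic. If there are now three monochromatic edges, then two of them are disjoint. This contradicts Claim~\ref{cl:basic}.
\end{proof}

\subsection{Separations}

The \emph{spider} is the six-vertex tree obtained from $K_{1,3}$ by subdividing two of its edges. A set $S\subseteq V(G)$ is \emph{thin} if
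\begin{itemize}
\item $|S|\le4$, or
\item $|S|=5$ and $G[S]$ has at least two edges, or
\item $|S|=6$ and $G[S]$ has a Hamilton cycle or is the spider.
\end{itemize}
Subsets of thin sets are thin, and $\alpha(S)=3$ in the last case.

\begin{claim}\label{cl:sep}
If $S$ is thin, then $G-S$ has at most one non-trivial component. If also $\alpha(S)\le3$, then $G-S$ is connected.
\end{claim}

\begin{proof}
The neighbourhood of a trivial component is an independent set of size at least four, so the first statement implies the second. Suppose that $G-S$ has non-trivial components $C_0$ and $D_0$. Let $C$ be the component of $G-N(D_0)$ containing $C_0$, let $T=N(C)$, and let $D$ be the component of $G-T$ containing $D_0$. Then $T\subseteq N(D_0)$ is thin, and $C,D$ are non-trivial components of $G-T$ with $N(C)=N(D)=T$. Call any triple $(T,C,D)$ with these last properties a \emph{cut}. We show that there is no cut.

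A \emph{side} of a cut is a subgraph induced by $T$ and some components of $G-T$, including exactly one of $C,D$. Complementary sides $H,H'$ satisfy
\begin{equation}\label{eq:sides}
\sigma(H)+\sigma(H')=\sigma(T)+1.
\end{equation}
By contracting the one of $C,D$ that is not in $H$, we can add to $H$ a new vertex with neighbours in $T$, or add edges from one vertex of $T$ to others, or identify two vertices of $T$. Each result is a proper minor of $G$. Also $H$ has two adjacent vertices of degree at least four. So it has at least eight vertices and is not a subgraph of any $K_{3,t}$. By~\eqref{eq:ind}, $\sigma(H)\ge1$, and
\begin{equation}\label{eq:parity}
\parbox{0.85\textwidth}{if $H$ is properly 2-coloured and some vertex of $T$ has $g$ non-neighbours of the other colour in $T$, then $\sigma(H)\ge1+g$.}
\end{equation}

Suppose first that $T$ contains an independent set $I$ of size four. Then $T\setminus I$ is empty or is one vertex with at least two neighbours in $I$. Adding a vertex with neighbourhood $I$ shows that $\sigma(H)\ge2$, and that $\sigma(H)\ge3$ unless $H$ has a proper 2-colouring with $I$ monochromatic. As $G$ is not bipartite, $H$ and $H'$ cannot both have such colourings. So $\sigma(T)\ge4$ by~\eqref{eq:sides}, and $G[T]$ is a two-edge path together with two isolated vertices. But then $\sigma(T)=4$, while~\eqref{eq:parity} with $g=2$ shows that $\sigma(H),\sigma(H')\ge3$ in all cases. This contradicts~\eqref{eq:sides}.

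Thus $\alpha(T)\le3$. By~\eqref{eq:sides} we have $\sigma(T)\ge1$, so $G[T]$ is not $K_{a,b}$ with $0\le a,b\le3$, for which $\sigma=-(a-3)(b-3)$. It follows from~\eqref{eq:ind} and~\eqref{eq:parity} that every side has $\sigma\ge2$. Hence $\sigma(T)\ge3$, which leaves five possibilities for $G[T]$:
\begin{itemize}
\item[(i)] a 6-cycle, with $\sigma(T)=3$;
\item[(ii)] the spider, with $\sigma(T)=4$;
\item[(iii)] two disjoint edges and an isolated vertex, with $\sigma(T)=4$;
\item[(iv)] a path $123$ and a disjoint edge $45$, with $\sigma(T)=3$;
\item[(v)] a path $1234$ and an isolated vertex $5$, with $\sigma(T)=3$.
\end{itemize}
There is a non-bipartite side $H$ with $\sigma(H)=2$. Indeed, in (i) two complementary sides both have $\sigma=2$ and are not both bipartite. In the other cases some side has $\sigma=2$, and~\eqref{eq:parity} applies with $g=2$ to every bipartite side. In (v) this shows that every side is non-bipartite and has $\sigma=2$.

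If $i,j\in T$ are at distance at least three in $G[T]$, or in different components of it, then they have a common neighbour $h_{ij}$ in $H-T$. Otherwise $H+ij$ would violate~\eqref{eq:ind}. Since $\alpha(T)\le3$, the vertices $h_{ij}$ for disjoint pairs are distinct. In (i), (ii) and (iii) these pairs and the edges of $G[T]$ form a graph containing $K_{3,3}$ or $K_5$. This contradicts Lemma~\ref{lem:almost}, applied with the one of $C,D$ not in $H$.

In (iv), $H$ has a path of length two or three from $1$ to $3$ with interior outside $T$. Otherwise, identifying $1$ and $3$ gives a triangle-free graph with $\sigma=0$ that contains the 5-cycle $2\,h_{24}\,4\,5\,h_{25}$, contrary to~\eqref{eq:ind}. The interior vertices of this path are not adjacent to $2$, so it avoids $h_{24}$ and $h_{25}$. Again Lemma~\ref{lem:almost} is contradicted.

So every cut is of type (v). Choose one with $|D|$ minimum and put $M=\{2,3\}$. Call a connected set outside $T$ \emph{rich} if it is adjacent to $1$, $4$, $5$ and a vertex of $M$. Apply the above to the side $G[C\cup T]$. A shortest path in $C$ from $h_{14}$ to $\{h_{25},h_{35}\}$ is rich and avoids one of $h_{25},h_{35}$, say $h$. If $D$ contained two disjoint rich sets, then these three rich sets, the vertices $1,4,5$, and the set $M\cup\{h\}$ would form a $K_{1,3,3}$-minor. Thus
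\begin{equation}\label{eq:rich}
\text{$D$ does not contain two disjoint rich sets.}
\end{equation}
From now on $H=G[D\cup T]$, and the vertices $h_{ij}$ lie in $D$.

We show that $1$ and $4$ have two common neighbours in $D$. Suppose that $p$ is the only one. Then there is a path of length two or three from $1$ to $3$ with interior in $D-p$. For otherwise every such path in $H$, apart from $123$, has length three and begins with the edge $1p$. Deleting $1p$ and identifying $1$ with $3$ then gives a triangle-free graph with $\sigma=1$ containing the 5-cycle $5\,h_{35}\,3\,4\,h_{45}$, contrary to~\eqref{eq:ind}. No interior vertex of the path just found is adjacent to $2$ or $4$. Symmetrically, there is a path of length two or three from $2$ to $4$ whose interior lies in $D$ and has no vertex adjacent to $1$ or $3$. These two paths, the $h_{ij}$ and the edges of $G[T]$ contradict Lemma~\ref{lem:almost}.

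So let $p,p'\in D$ be distinct common neighbours of $1$ and $4$. By~\eqref{eq:rich} and Menger's theorem, some vertex $x\in D$ meets every path in $D$ from $\{p,p'\}$ to $\{h_{25},h_{35}\}$. Let $K$ be a component of $D-x$ that is not rich. Then $N(K)$ is a thin set of at most five vertices. If $K$ were non-trivial, the first paragraph of the proof, with $D_0=K$ and $C_0\supseteq C$, would give a cut. That cut is of type (v), so its separating set is all of $N(K)$ and its last component is $K$. This contradicts the choice of $D$. So $K$ is a single vertex, adjacent to $x$ and to one of the triples $\{1,3,5\}$, $\{1,4,5\}$, $\{2,4,5\}$. In particular, if such a $K$ exists, then $x$ is not adjacent to $5$.

Suppose that no component of $D-x$ meeting $\{p,p'\}$ is rich. Then $x$ is not adjacent to $1$ or $5$, and $p,p'$ both have neighbourhood $\{1,4,5,x\}$. Let $K'$ be the component of $D-x$ containing $h_{25}$. The sets $\{p\}$, $\{p'\}$, $M\cup K'$, $C$ and the vertices $1,4,5,x$ form a $K_{4,4}^-$-minor, a contradiction. So some component meeting $\{p,p'\}$ is rich. By~\eqref{eq:rich}, no component meeting $\{h_{25},h_{35}\}$ is rich. Then $x$ is not adjacent to $5$, and $h_{25}$, $h_{35}$ are trivial components, adjacent to $4$ and $1$ respectively. Now $\{h_{25},x,h_{35}\}$ is a second rich set, contrary to~\eqref{eq:rich}.
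\end{proof}

\subsection{Overlapping handles}

In this subsection $v$ has degree at most five, and $R=\{1,2,3,4\}\subseteq N(v)$. We call the vertices of $R$ \emph{roots}. If $d(v)=5$, the remaining neighbour of $v$ is denoted by $5$.

A \emph{quad} is a path $Z$ in $G-v-N(v)$ that contains exactly one neighbour of each root, and in which the numbers of roots adjacent to the successive vertices are
\[
(4),\qquad(3,1),\qquad(2,2)\qquad\text{or}\qquad(1,2,1).
\]
This sequence is the \emph{type} of $Z$. A vertex of $Z$ adjacent to only one root $i$ is a \emph{leg at $i$}. Adjacent vertices of $G$ have no root as a common neighbour. By considering whether a shared vertex is adjacent to four, three or two roots, we see that
\begin{equation}\label{eq:overlap}
\parbox{0.85\textwidth}{if $\{i,j,k,l\}=R$ and an $ij$-handle meets a $kl$-handle, then their union contains a quad.}
\end{equation}

\begin{claim}\label{cl:two}
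If $Z$ and $Z'$ are disjoint quads, then $d(v)=5$ and neither has type $(4)$ or $(3,1)$.
\end{claim}

\begin{proof}
In this proof, components are those of $G-v-R-Z-Z'$. A component \emph{touches} a root $i$ if it is adjacent to $i$ or to a leg at $i$. Every root is touched, because it has degree at least four. No component touches three roots: otherwise, after contracting each leg into its root, this component together with $v$, $Z$, $Z'$ and $R$ gives a $K_{4,4}^-$-minor.

For roots $i,j$ let $S_{ij}$ consist of $i$, $j$ and all vertices of $Z\cup Z'$ except the legs at the other two roots. Then $G[S_{ij}]$ has a cycle through $i$ and $j$. Call $\{i,j\}$ \emph{good} if $|S_{ij}|\le5$, or if $S_{ij}$ is the vertex set of a 6-cycle. In either case $S_{ij}$ is thin and $\alpha(S_{ij})\le3$. By Claim~\ref{cl:sep},
\begin{equation}\label{eq:good}
\text{a component that touches no root outside a good pair contains the vertex $5$.}
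\end{equation}
In particular there is no such component when $d(v)=4$.

Suppose that $Z$ has type $(4)$ or $(3,1)$. A pair containing no root at which $Z$ has a leg is good: $Z$ contributes one vertex to $S_{ij}$, and $Z'$ contributes three only when it is an $ij$-route. If all pairs are good, then by~\eqref{eq:good} there is at most one component, and some root is untouched. So we may assume that $Z$ has a leg at $3$ and that $\{3,k\}$ is not good. Then either $Z'$ has type $(2,2)$ with a vertex adjacent to $3$ and $k$, or it has type $(1,2,1)$ with legs at $3$ and $k$. Hence all other pairs are good. By Claim~\ref{cl:handles}(a), some root $l\notin\{3,k\}$ has a common neighbour with $3$. This neighbour is not in $Z\cup Z'$. Its component touches exactly $3$ and $l$, and so contains $5$. The fourth root is touched by a different component, contrary to~\eqref{eq:good}.

It remains to consider $d(v)=4$ with both quads of type $(2,2)$ or $(1,2,1)$. Each quad then has a vertex adjacent to exactly two roots, and so determines a partition of $R$ into two pairs. Let $\{i,j\}$ belong to neither partition. Then $S_{ij}$ is the vertex set of a 6-cycle. By Claim~\ref{cl:handles}(a), $i$ and $j$ have a common neighbour, and it lies outside $Z\cup Z'$. Its component contradicts~\eqref{eq:good}.
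\end{proof}

\begin{claim}\label{cl:quad}
Let $Z$ be a quad. Assume that either $d(v)=4$, or $G$ has minimum degree five and $Z$ has type $(4)$ or $(3,1)$. Then for some pair of roots $i,j$, every $ij$-handle meets $Z$.
\end{claim}

\begin{proof}
Suppose that each pair of roots has a handle disjoint from $Z$. By~\eqref{eq:overlap} and Claim~\ref{cl:two}, such handles for complementary pairs are disjoint from each other.

No full set $Z^*$ is disjoint from $Z$. To see this, number the roots arbitrarily. Let $P^1,Q^1\subseteq Z$ and $P^2,Q^2\subseteq Z^*$ be $12$- and $34$-routes, and let $P,Q$ be $12$- and $34$-handles avoiding $Z$. Then
\[
\{P^1,Q^2\},\quad\{P^1,Q\},\quad\{P,Q\},\quad\{P,Q^1\},\quad\{P^2,Q^1\}
\]
is a sequence of moves, contrary to Lemma~\ref{lem:link}. Thus each component of $G-v-R-Z$ is non-adjacent to some root.

Let $d(v)=4$. Some component $D$ is adjacent to every root at which $Z$ has a leg. If there are two such roots, take the component containing a common neighbour of them; otherwise use the fact that roots have degree at least four. Let $r$ be a root not adjacent to $D$, and put $S=Z\cup(R\setminus\{r\})$. Then $G[S]$ is $K_{1,3}$, a five-vertex tree other than a star, or the spider. So $S$ is thin, $\alpha(S)\le3$, and $S$ separates $D$ from $v$, contrary to Claim~\ref{cl:sep}.

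Now let $G$ have minimum degree five. The component containing $5$ is non-adjacent to some root, so there is another component $D$. Its neighbours lie in a set $S$ consisting of $Z$ and three roots. This set is thin and $\alpha(S)\le4$, so $D$ is non-trivial. The component of $G-S$ containing $v$ is also non-trivial, contrary to Claim~\ref{cl:sep}.
\end{proof}

\subsection{Vertices of degree four}

Suppose that $v$ has degree four. Let $R=N(v)=\{1,2,3,4\}$, let $X=G-v-R$, and let $N_i$ be the set of neighbours of $i$ in $X$. A quad has at most two vertices in $N_i\cup N_j$, and so misses one of the three disjoint $ij$-handles given by Claim~\ref{cl:handles}(b). By Claim~\ref{cl:quad},
\begin{equation}\label{eq:noquad}
\text{no vertex of degree four has a quad.}
\end{equation}
By~\eqref{eq:overlap}, handles for complementary pairs are always disjoint. So for each partition of $R$ into pairs, all linkages consisting of two handles are equivalent. Call a linkage \emph{standard} if it is equivalent to these. Fix three disjoint $12$-handles $P_1,P_2,P_3$ and three disjoint $34$-handles $Q_1,Q_2,Q_3$.

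\begin{claim}\label{cl:standard}
Every linkage is standard.
\end{claim}

\begin{proof}
By symmetry it suffices to consider a $12$-route $P$ and a $34$-route $Q$. Suppose that $\{P,Q\}$ is not standard, with $|P|+|Q|$ minimum. Then $P$ is an induced path in $X$, meeting $N_1$ only in its first vertex and $N_2$ only in its last. The same holds for $Q$, $N_3$ and $N_4$. If a $34$-route $Q'$ avoided both $P$ and some $P_i$, then $\{P,Q\}$, $\{P,Q'\}$, $\{P_i,Q'\}$, $\{P_i,Q_1\}$ would be a sequence of moves. Therefore
\begin{equation}\label{eq:block}
\text{every path in $X-P$ from $N_3$ to $N_4$ meets each of $P_1,P_2,P_3$.}
\end{equation}
The symmetric statement holds for $X-Q$. Number the handles so that $Q$ meets $P_1,P_2,P_3$ in this order and $P$ meets $Q_1,Q_2,Q_3$ in this order. A handle $P_i$ may also meet $P$, but only in one vertex, which is an end of $P$. Likewise $Q_j$ can meet $Q$ only in one end of $Q$.

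Let $L_1$ and $L_3$ be the components of $X-P-P_2$ containing $P_1\setminus P$ and $P_3\setminus P$. Let $L_2$ be the component of $X-P-P_1-P_3$ containing $P_2\setminus P$. By~\eqref{eq:block}, $L_1$ avoids $N_4$, $L_3$ avoids $N_3$, and $L_2$ avoids both. Also $L_1\ne L_3$, since $L_1$ contains the first vertex of $Q$. By Claim~\ref{cl:sep}, none of the sets $\{1,2,3\}\cup P_2$, $\{1,2,4\}\cup P_2$ and $\{1,2\}\cup P_1\cup P_3$ disconnects $G$. Hence
\begin{equation}\label{eq:nbrs}
\text{$L_1$ and $L_3$ have neighbours in $P\setminus P_2$, and $L_2$ has a neighbour in $P\setminus(P_1\cup P_3)$.}
\end{equation}
Define $L_1',L_2',L_3'$ in the same way with the roles of $P,P_i$ and $Q,Q_i$ exchanged. They have the corresponding properties.

Put $W=P_1\cup P_2\cup P_3$ and $U=(P\cup Q_1\cup Q_2\cup Q_3)\setminus W$. The set $U$ consists of the subpath $P\setminus W$ and the vertices of the sets $Q_j\setminus P$, each of which is adjacent to the vertex of $Q_j$ on $P$. So each vertex of $U$ lies before, in, or after a given $Q_j$. A \emph{rung} is a path in $X$ from $W$ to $U$, with no interior vertex in $W\cup U$, that either starts outside $P$ or is a single edge of $P$. We establish three facts about rungs.

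\smallskip
\emph{(A) Some rung starts in $P_2$.} If $P_2$ meets $P$, take an end edge of $P$. Otherwise~\eqref{eq:nbrs} gives a rung through $L_2$.

\smallskip
\emph{(B) Some rung starts in $P_1\cup P_3$, and no vertex is interior to all rungs.} If $P_1$ or $P_3$ meets $P$, an end edge of $P$ shows both statements. Otherwise~\eqref{eq:nbrs} gives rungs from $P_1$ and $P_3$ with interiors in the disjoint sets $L_1$ and $L_3$.

\smallskip
\emph{(C) There is a partition of $U$ into connected sets $B_1\supseteq Q_1$ and $B_2\supseteq Q_3$, each containing the end of a rung, with $Q_2$ contained in one of them.} Suppose first that $Q_1$ and $Q_3$ avoid $Q$. Then $L_1'\cup(Q\setminus Q_2)$ is connected, meets $W$, and meets $U$ exactly in the vertices before $Q_2$. Take a shortest path from $W$ to $U$ in this set. If it starts outside $P$, it is a rung ending before $Q_2$. If not, it starts at the first vertex of $P$, and the first edge of $P$ is such a rung. Symmetrically, some rung ends after $Q_2$. Split $U$ just before $Q_2$.

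Otherwise we may assume by symmetry that $Q_1$ contains an end of $Q$. The segment of $Q$ from $W$ to that end is a rung ending in $Q_1$. The set $L_2'\cup(Q\setminus(Q_1\cup Q_3))$ is connected. It meets $W$, but only in vertices of $Q$, and it meets $U$, but only after $Q_1$ and before $Q_3$. So it contains a rung ending after $Q_1$. Split $U$ just after $Q_1$. This proves (C).

\smallskip
In $X$, delete all edges at vertices of $P\cap W$ except edges of $P$ and of the $P_i$. Then contract each of $P_1,P_2,P_3,B_1,B_2$ to a vertex. Rungs correspond to the paths from $\{P_1,P_2,P_3\}$ to $\{B_1,B_2\}$ with none of these five vertices in their interior. By (A), (B) and (C), no vertex meets all such paths, so by Menger's theorem two of them are disjoint. We may assume that one starts at $P_2$: if not, follow the rung from (A) until it first meets one of the two paths, and continue along that path. By the symmetry between $3$ and $4$, we may assume that the other starts at $P_1$.

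Each of these two rungs, together with the handle $P_i$ and the set $B_s$ that it joins, forms a full set. Call these disjoint sets $X_1$ and $X_2$. Let $Y$ consist of $P_3$ and the vertices of $Q$ after $P_3$. Then $Y$ is connected and adjacent to $1$, $2$ and $4$. The two rungs avoid $Y$, since otherwise there would be a path in $X-P-P_3$ from $N_3$ to $N_4$, contrary to~\eqref{eq:block}. So $Y$ can meet $X_1\cup X_2$ only in the last vertex $z$ of $Q$, and only if $z$ lies in some $Q_j$. In that case contract $z$ into the root $4$. The sets $X_1-z$, $X_2-z$ and $Y-z$ remain connected and remain adjacent to the same roots. In either case $v,X_1,X_2,Y$ and the four roots give a $K_{4,4}^-$-minor, a contradiction.
\end{proof}

\begin{claim}\label{cl:no4}
The graph $G$ has minimum degree five.
\end{claim}

\begin{proof}
Otherwise let $v$ be as above. By Claim~\ref{cl:standard} and Lemma~\ref{lem:link}, there are no two disjoint full sets. Every component of $X$ is full by Claim~\ref{cl:sep}, so $X$ is connected. Contract each of the six fixed handles to a vertex. Two disjoint paths from $\{P_1,P_2,P_3\}$ to $\{Q_1,Q_2,Q_3\}$ would give two disjoint full sets. By Menger's theorem there is therefore a set $A$ such that no component of $X-A$ contains both some $P_i$ and some $Q_j$, where $A$ is one of the six handles or a single vertex outside them.

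Suppose that $A$ is a handle, say $A=P_3$. The component of $X-A$ containing $Q_1$ forms a full set together with $A$. So the component containing $P_1$ is not full, and its neighbours lie in $\{1,2,3\}\cup P_3$ or in $\{1,2,4\}\cup P_3$. This contradicts Claim~\ref{cl:sep}.

So $A=\{a\}$ lies outside the handles. At most one component of $X-a$ is full, so by symmetry we may assume that no component containing a $P_i$ is full. The neighbours of each such component lie in $\{1,2,3,a\}$ or in $\{1,2,4,a\}$. By Claim~\ref{cl:sep} these components are trivial. Thus $P_1,P_2,P_3$ are three vertices of degree four, and two of them have the same neighbourhood. One of these two is a quad for the other, contrary to~\eqref{eq:noquad}.
\end{proof}

\subsection{Vertices of degree five}

Let $v$ be a vertex of degree five, with $N(v)=\{1,\dots,5\}$. By Claim~\ref{cl:handles}(b), each pair in $N(v)$ has two disjoint handles. So no vertex other than $v$ has four neighbours in $N(v)$, since it would be a quad of type $(4)$ violating Claim~\ref{cl:quad}.

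Call a pair in $N(v)$ \emph{exceptional} if it has no common neighbour. By Claim~\ref{cl:handles}(a) the exceptional pairs are disjoint, so there are at most two. For each exceptional pair fix two disjoint handles. Each of these has two vertices.

\begin{claim}\label{cl:five}
No vertex of a fixed handle has three neighbours in $N(v)$.
\end{claim}

\begin{proof}
Suppose that $\{1,3\}$ is exceptional and that $Z=\{a,b\}$ is one of its fixed handles, with $a$ adjacent to $1,2,4$ and $b$ adjacent to $3$. Then $Z$ is a quad of type $(3,1)$ for $R=\{1,2,3,4\}$. The other fixed $13$-handle avoids $Z$. The pairs $\{2,3\}$ and $\{3,4\}$ are not exceptional, and their common neighbours lie outside $Z$. Each pair in $\{1,2,4\}$ has two disjoint handles, neither containing $b$, and so has one avoiding $Z$. This contradicts Claim~\ref{cl:quad}.
\end{proof}

We now assign a handle to each pair in $N(v)$. A non-exceptional pair receives a common neighbour. If there is just one exceptional pair, it receives one of its fixed handles. If there are two, say $\{1,3\}$ and $\{2,4\}$, let $P,P'$ be the fixed $13$-handles. If $P$ misses a fixed $24$-handle, assign these two handles. Otherwise both vertices of $P$ are adjacent to $2$ or $4$, so $P$ is itself a $24$-handle; assign $P$ to $\{2,4\}$ and $P'$ to $\{1,3\}$.

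Disjoint pairs receive disjoint handles. For two exceptional pairs this holds by construction. For two non-exceptional pairs, a shared vertex would have four neighbours in $N(v)$. For one pair of each kind, a shared vertex would contradict Claim~\ref{cl:five}. Lemma~\ref{lem:almost}, with $T=N(v)$ and $D=\{v\}$, now shows that $G$ is not linklessly embeddable. This contradiction proves Theorem~\ref{thm:nonbip}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
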